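\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\qfrak}{\mathfrak{q}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{namedtheorem}{Theorem}
\renewcommand{\thenamedtheorem}{\Alph{namedtheorem}}
\newtheorem{namedcorollary}[namedtheorem]{Corollary}
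\theoremstyle{definition}
\newtheorem{namedexample}{Example}
\renewcommand{\thenamedexample}{\Alph{namedexample}}

\title{Eisenstein's problem for primes and explicit descent on prime twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that there are infinitely many primes $p\equiv5\pmod 8$ for which
the fundamental unit of $\bQ(\sqrt p)$ lies in $\bZ[\sqrt p]$. For the
primes we construct, the curve $Y^2=X^3+p^3$ has rank $0$ and an element of
order $3$ in its Tate--Shafarevich group. The primes come from a parity
argument, with no use of sieves, and both conclusions come from one explicit
cubic polynomial.
\end{abstract}

\section{Introduction}

Eisenstein~\cite{eisenstein} asked in 1844 for which positive integers
$d\equiv5\pmod8$ the equation $a^2-db^2=4$ has a solution in odd integers.
Gauss~\cite[Art.~256]{gauss} had met the same dichotomy when comparing the
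numbers of properly and improperly primitive classes of forms. Suppose that
$d$ is squarefree, and let $\Oscr$ be the ring of integers of $\bQ(\sqrt d)$.
Then $\Oscr/2\Oscr=\bF_4$, and the equations $a^2-db^2=\pm4$ have no odd
solution exactly when the fundamental unit is $1$ modulo $2\Oscr$, that is,
when it lies in $\bZ[\sqrt d]$. In this case $d$ is called an
\textbf{Eisenstein discriminant}.

Stevenhagen~\cite{stevenhagen} related these discriminants to cubic fields,
showed that there are infinitely many, and conjectured that they make up one
third of the squarefree $d\equiv5\pmod 8$. Alperin~\cite{alperin} gave
elementary infinite families of both kinds, and Breuer and
Punch~\cite{breuer-punch} have tested the conjecture up to $10^{11}$. The
infinitude results do not reach prime $d$. A family such as $d=4n^2+1$, with
$n\geq3$ odd, would need prime values of a quadratic polynomial, while the
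sieve of Taniguchi and Thorne~\cite{taniguchi-thorne} for cubic fields gives
discriminants with at most three prime factors. To our knowledge it has been
open whether infinitely many Eisenstein discriminants are prime. We show
that they are.

\begin{theorem*}
There are infinitely many primes $p\equiv5\pmod8$ for which the equations
$a^2-pb^2=\pm4$ have no solution in odd integers.
\end{theorem*}

More precisely, we find such a prime below each of a sequence of powers of
$2$.

\begin{namedtheorem}\label{thm:a}
Let $k\geq5$ be a prime. There are a prime $p\equiv5\pmod{24}$ and odd
positive integers $x,y$ with
\begin{equation}\label{eq:main}
2^{k+2}=27x^2+py^2.
\end{equation}
Every such $p$ is an Eisenstein discriminant, and distinct primes $k$ give
distinct primes $p$. In particular, the number of prime Eisenstein
discriminants up to $B$ is $\gg\log B/\log\log B$.
\end{namedtheorem}

To find $p$, we count exactly the representations of $2^{k+2}$ by
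$27x^2+a^2+c^2$ with $x$ odd. The count is $16$ times an odd number, and
this forces one of the integers $2^{k+2}-27x^2$ to be a prime times a square.
Detecting primes by the parity of a representation number is an old device of
Bouniakowsky and Liouville. A modern relative is the use of modular forms
modulo $2$ by Ono and Skinner~\cite{ono-skinner} to find prime twists of
rank $0$. Given~\eqref{eq:main}, we work with the polynomial
$T^3-2^kT+2^kx$. Trinomials of this shape were used by Honda~\cite{honda} to
build unramified cubic extensions of quadratic fields. Ours is ramified at
$2$ instead, as in Stevenhagen's description of Eisenstein discriminants.

The same polynomial answers a question about elliptic curves. Elements of odd
order in the Tate--Shafarevich groups of quadratic twists have been
constructed by Balog and Ono~\cite{balog-ono}, by Bhargava, Klagsbrun, Lemke
Oliver and Shnidman~\cite{bklos}, and by Shiga~\cite{shiga}. Hua~\cite{hua}
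obtains large Tate--Shafarevich groups for twists by almost primes. We know of
no earlier example of an elliptic curve shown to have an element of a given
odd prime order in $\Sha$ for infinitely many twists by \emph{primes}. Write
$$E_p\colon Y^2=X^3+p^3$$
for the quadratic twist of $Y^2=X^3+1$ by $p$. The link between these curves
and class groups of quadratic fields was studied by Frey~\cite{frey}.

\begin{namedtheorem}\label{thm:b}
Let $k,p,x,y$ be as in Theorem~\ref{thm:a}. Then $E_p(\bQ)$ is finite, and
the plane cubic
$$C\colon u^3-2^kuv^2+2^kxv^3=2^{2k+1}py^2w^3$$
represents an element of order $3$ in $\Sha(E_p/\bQ)$. In particular,
$\Sha(E_p/\bQ)[3]\neq0$ for infinitely many primes $p$.
\end{namedtheorem}

In Gauss's terms, Theorem~\ref{thm:a} reads as follows.

\begin{namedcorollary}\label{cor:c}
For infinitely many primes $p$, the class number of the order $\bZ[\sqrt p]$
is three times that of $\bQ(\sqrt p)$.
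\end{namedcorollary}

\begin{proof}
For $p\equiv5\pmod8$, the ratio of the two class numbers is
$3/[\Oscr^\times:\bZ[\sqrt p]^\times]$
by~\cite[Thm.~I.12.12]{neukirch}. The index is $1$ when $p$ is an Eisenstein
discriminant.
\end{proof}

Our results have two limitations. The lower bound in Theorem~\ref{thm:a} is
far below the positive density one expects. Also, we do not prove the
complementary statement, that odd solutions exist for infinitely many primes.

\begin{namedexample}
For $k=5$ we have $2^7=27+101$. The fundamental unit of $\bQ(\sqrt{101})$ is
$10+\sqrt{101}$. After rescaling the variables, $C$ becomes
$$2u^3-4uv^2+v^3=101w^3,$$
which has points over every completion of $\bQ$ but not over $\bQ$.
\end{namedexample}

\begin{namedexample}
For $k=7$ we have $2^9=27\cdot3^2+269$, and the fundamental unit is
$82+5\sqrt{269}$. For $k=11$ we have $2^{13}=27\cdot11^2+197\cdot5^2$, and
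the fundamental unit is $14+\sqrt{197}$. The full count for $k=11$ is given
in Appendix~\ref{app}.
\end{namedexample}

\paragraph{Outline.}
Section~\ref{sec:tools} contains the counting formula and the local properties
of our cubic polynomial. Section~\ref{sec:proofs} proves
Theorem~\ref{thm:a} using reciprocity for a cyclic algebra, and
Theorem~\ref{thm:b} by descent along a $3$-isogeny. Appendix~\ref{app}
contains the $2$-descent needed for Theorem~\ref{thm:b} and a numerical
example.

\section{Parity and cubic polynomials}\label{sec:tools}

\subsection{Sums of two squares}

Let $r(N)$ be the number of pairs $(a,c)\in\bZ^2$ with $a^2+c^2=N$. In
particular $r(N)=0$ for $N<0$.

\begin{lemma}\label{lem:parity}
Let $N\equiv5\pmod8$ be positive. Then $8$ divides $r(N)$. If $r(N)/8$ is
odd, then $N=py^2$ with $p\equiv5\pmod8$ prime and $y$ odd.
\end{lemma}

\begin{proof}
Write $N=\prod q^{e_q}$, and assume that $r(N)\neq0$. By Jacobi's formula,
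$e_q$ is even for all $q\equiv3\pmod4$, and
$$r(N)=4\prod_{q\equiv1\ (\mathrm{mod}\ 4)}(e_q+1).$$
As $N$ is not a square, at least one factor $e_q+1$ is even. If $r(N)/8$ is
odd, then exactly one is. Thus $N=py^2$, and $p\equiv N\pmod8$ because $y$ is
odd.
\end{proof}

\subsection{An exact count}

The next formula is proved by passing between representations of $2^n$ and
$2^{n+2}$ by a ternary form, in the manner of Kneser's neighbours at the
prime $2$.

\begin{proposition}\label{prop:count}
For every $j\geq0$,
$$\sum_{x>0\ \mathrm{odd}}r(2^{2j+3}-27x^2)=8\cdot\frac{2^j-(-1)^j}{3}.$$
\end{proposition}

\begin{proof}
Consider the finite set
$$Y_j=\{(a,b,z)\in\bZ^3: a^2+3b^2+4z^2=2^{2j+3},\ z\text{ odd}\}.$$
Write $Y_j^{\mathrm{ev}}$ and $Y_j^{\mathrm{odd}}$ for the subsets where $b$
is even and odd. Let $e_j$ and $o_j$ be the numbers of elements of
$Y_j^{\mathrm{ev}}$ and $Y_j^{\mathrm{odd}}$ with $3\mid b$.

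We first show that $o_j$ is the sum in the statement. Let $b=3x$ with $x$
odd, and put $N=2^{2j+3}-27x^2$, so that $N\equiv5\pmod8$. In any
representation of $N$ as a sum of two squares, one entry is odd and the other
is twice an odd number. So there are $r(N)/2$ choices of $(a,z)$. Adding the
contributions of $x$ and $-x$ gives the claim.

Next, let $\omega=(-1+\sqrt{-3})/2$. For $(a,b,z)\in Y_j$ we have
$a\equiv b\pmod2$, so
$$\eta=\frac{a+b\sqrt{-3}}2=\frac{a+b}2+b\omega$$
lies in $\bZ[\omega]$. Its norm is $2^{2j+1}-z^2$, which is odd and is
congruent to $1$ or $2$ modulo $3$. Hence $\eta$ is a unit modulo $2$ and
modulo $3$. The group $\mu_3$ acts freely on $Y_j$ by multiplying $\eta$ and
fixing $z$. Let $t_j$ be the number of orbits.

For $m=2$ and $m=3$, the natural map
$$\mu_3\longrightarrow(\bZ[\omega]/m)^\times/(\bZ/m)^\times$$
is an isomorphism, and $\eta$ has trivial image in the target exactly when
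$m\mid b$. So each orbit has exactly one element with $2\mid b$ and exactly
one with $3\mid b$. Therefore
\begin{equation}\label{eq:orbits}
|Y_j^{\mathrm{ev}}|=t_j,\qquad |Y_j^{\mathrm{odd}}|=2t_j,\qquad e_j+o_j=t_j.
\end{equation}

Finally, we claim that
$$Y_j^{\mathrm{odd}}\longrightarrow Y_{j+1}^{\mathrm{ev}},\qquad
(a,b,z)\longmapsto(4z,2b,a)$$
is a bijection. It is well defined because $a$ is odd when $b$ is, and it is
visibly injective. An element of $Y_{j+1}^{\mathrm{ev}}$ has the form
$(2a_1,2b_1,z_1)$ with
$$a_1^2+3b_1^2+z_1^2=2^{2j+3},\qquad z_1\text{ odd}.$$
Then $a_1^2+3b_1^2\equiv7\pmod8$, which forces $b_1$ to be odd and
$a_1\equiv2\pmod4$. Our element is thus the image of $(z_1,b_1,a_1/2)$, and
the claim follows.

This bijection preserves the condition $3\mid b$. With~\eqref{eq:orbits}, it
gives $t_{j+1}=2t_j$ and $e_{j+1}=o_j$. The set $Y_0$ consists of the $12$
triples with $z=\pm1$ and $a^2+3b^2=4$, so $t_0=4$ and $o_0=0$. Hence
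$$o_{j+1}+o_j=t_{j+1}=2^{j+3},$$
and the formula follows by induction.
\end{proof}

\subsection{The cubic polynomial}\label{sec:cubic}

Fix a positive integer $k$ prime to $6$, a prime $p\equiv5\pmod{24}$, and odd
integers $x,y$ satisfying~\eqref{eq:main}. Put
$$g(T)=T^3-2^kT+2^kx.$$
Its discriminant is
$$\Delta=4\cdot2^{3k}-27\cdot2^{2k}x^2=2^{2k}py^2.$$

\begin{lemma}\label{lem:local}
The polynomial $g$ has the following properties.
\begin{enumerate}
\item[\rm(1)] It is irreducible over $\bQ_2$, and a root generates a totally
ramified cubic extension of $\bQ_2$.
\item[\rm(2)] It has a root in $\bZ_\ell$ for every odd prime $\ell$ dividing
$3\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $2$-adic Newton polygon of $g$ is a single segment of slope $-k/3$. Since
$3\nmid k$, this proves~(1).

Modulo $3$ we have $g\equiv T^3+T-x$, which has the simple root $-x$. Now let
$\ell\geq5$ divide $\Delta$, so that $g$ has a repeated root modulo $\ell$. A
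triple root would have to be $0$, because $g$ has no quadratic term. This is
impossible, as $2^k$ is a unit modulo $\ell$. So $g$ has a double root and a
simple root, both in $\bF_\ell$. In each case Hensel's lemma lifts the simple
root.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Splitting a cyclic algebra}

We keep the notation of Section~\ref{sec:cubic}, and set $K=\bQ(\sqrt p)$.

\begin{proposition}\label{prop:unit}
Every unit of $K$ is congruent to $1$ modulo $2$. That is, $p$ is an
Eisenstein discriminant.
\end{proposition}

\begin{proof}
The polynomial $g$ is irreducible, and $\Delta$ is $p$ times a square. So its
splitting field $L$ has Galois group $S_3$ over $\bQ$ and is cyclic of degree
$3$ over $K$.

Let $\ell$ be an odd prime. If $\ell\nmid\Delta$, then $\ell$ is unramified
in $L$. If $\ell\mid\Delta$, then the decomposition groups at $\ell$ have
order at most $2$, by Lemma~\ref{lem:local}(2). Either way, $L/K$ is
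unramified above $\ell$. The prime $2$ is inert in $K$, and $L/K$ is totally
ramified above it by Lemma~\ref{lem:local}(1).

Let $\chi\in\H^1(K,\bZ/3)$ be a character cutting out $L$, and let
$\varepsilon$ be a unit of $K$. Consider the cyclic class
$\chi\cup\varepsilon\in\Br(K)[3]$. It is split at the real places, since its
order is odd. It is split at each finite place not above $2$, since there
$\chi$ is unramified and $\varepsilon$ is a unit. The local invariants of a
Brauer class sum to zero~\cite{tate}, so it is also split at $2$.

Thus $\varepsilon$ is the norm of an element $\theta$ of the completion of
$L$ above $2$, and $\theta$ is necessarily a unit. The extension is totally
ramified, so its Galois group acts trivially on the residue field $\bF_4$.
The norm of $\theta$ therefore reduces to $\overline\theta^{\,3}=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
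Write $k=2j+1$. As $j\geq1$, the integer $(2^j-(-1)^j)/3$ is odd. By
Proposition~\ref{prop:count} and Lemma~\ref{lem:parity}, there is an odd
$x>0$ for which $r(2^{k+2}-27x^2)/8$ is odd. For this $x$,
equation~\eqref{eq:main} holds with $p\equiv5\pmod8$ prime and $y$ odd.
Reducing modulo $3$ gives $py^2\equiv2$, so $p\equiv5\pmod{24}$.

Every such $p$ is an Eisenstein discriminant by Proposition~\ref{prop:unit}.
In particular $p\neq5$, since $(1+\sqrt5)/2$ is a unit.

It remains to recover $k$ from $p$. Since $-3p\equiv1\pmod8$, the prime $2$
splits in $M=\bQ(\sqrt{-3p})$, say as $\qfrak\overline\qfrak$. The integer
$$\beta=\frac{9x+y\sqrt{-3p}}2$$
of $M$ has norm $3\cdot2^k$. It is not divisible by $2$, because $y$ is odd.
After possibly exchanging $\qfrak$ and $\overline\qfrak$, we get
$(\beta)=\mathfrak l\qfrak^k$ with $\mathfrak l^2=(3)$. So the order of
$\qfrak$ in the class group divides $2k$.

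If $\qfrak^2$ were principal, a generator would be an irrational integer of
norm $4$. This would give $16=a^2+3pb^2$ with $b\neq0$, which is impossible
for $p>5$. Since $k$ is prime, the order of $\qfrak$ is $k$ or $2k$. Hence
$p$ determines $k$.

Finally, $p<2^{k+2}$. So the number of prime Eisenstein discriminants up to
$B$ is at least the number of primes $k$ with $5\leq k\leq\log_2B-2$, which
is $\gg\log B/\log\log B$.
\end{proof}

\subsection{Descent via a $3$-isogeny}

Put $a=2^k$ and $b=2^kx$, so that $\Delta=4a^3-27b^2$. The binary form
attached to $g$, its Hessian, and its cubic covariant are
\begin{align*}
G&=u^3-auv^2+bv^3,\\
H&=3au^2-9buv+a^2v^2,\\
J&=27bu^3-18a^2u^2v+27abuv^2+(2a^3-27b^2)v^3.
\end{align*}
They satisfy the classical identity
\begin{equation}\label{eq:syzygy}
J^2=4H^3-27\Delta G^2.
\end{equation}
The curve of Theorem~\ref{thm:b} is $C\colon G(u,v)=2\Delta w^3$. It is smooth
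because $\Delta\neq0$. By~\eqref{eq:syzygy}, there is a morphism
$$\psi\colon C\longrightarrow E',\qquad
(u:v:w)\longmapsto\Bigl(\frac{H}{w^2},\frac{J}{2w^3}\Bigr),$$
where $E'$ is the curve $Y^2=X^3-27\Delta^3$. As $\Delta$ is $p$ times a
square, $E'$ is isomorphic over $\bQ$ to $Y^2=X^3-27p^3$.

\begin{lemma}\label{lem:jacobian}
The Jacobian of $C$ is isomorphic to $E_p$, and it is $3$-isogenous to $E'$
over $\bQ$.
\end{lemma}

\begin{proof}
The form $G$ is irreducible over $\bQ$, so it has no root in common with $H$.
The function $H/w^2$ therefore has a double pole at each of the three points
of $C$ with $w=0$, and no other poles. It has degree $6$, so $\psi$ has
degree $3$ and induces a $3$-isogeny $\Jac(C)\to E'$ over $\bQ$.

The kernel of the dual isogeny is a Galois-stable subgroup of $E'$ of order
$3$. In the model $Y^2=X^3-27p^3$, the $X$-coordinate of its nonzero points is
a rational root of the division polynomial $3X(X^3-108p^3)$. As $108$ is not a
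cube, this root is $0$. The quotient of $Y^2=X^3+D$ by the subgroup generated
by the points with $X=0$ is $Y^2=X^3-27D$. Hence $\Jac(C)$ is
$Y^2=X^3+3^6p^3$, which is isomorphic to $E_p$.
\end{proof}

\begin{lemma}\label{lem:els}
The curve $C$ has a point over every completion of $\bQ$.
\end{lemma}

\begin{proof}
A plane cubic has real points. If $\ell\nmid6\Delta$, then $C$ has smooth
reduction modulo $\ell$. The reduction has an $\bF_\ell$-point by Hasse's
bound, and this point lifts. If $\ell$ is an odd prime dividing $3\Delta$,
then Lemma~\ref{lem:local}(2) gives a root $t\in\bZ_\ell$ of $g$, and
$(t:1:0)$ lies on $C$.

For $\ell=2$, recall that every unit of $\bZ_2$ is a cube. The valuations of
$2\Delta$, $G(1,0)$ and $G(0,1)$ are $2k+1$, $0$ and $k$. If
$k\equiv1\pmod3$, then $G(1,0)/2\Delta$ is a cube in $\bQ_2$. If
$k\equiv2\pmod3$, then $G(0,1)/2\Delta$ is a cube in $\bQ_2$.
\end{proof}

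\subsection{Proof of Theorem~\ref{thm:b}}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
By Proposition~\ref{prop:rank}, the curve $E_p$ has rank $0$. By
Lemma~\ref{lem:jacobian}, so does $E'$. If $D\neq1$ is a sixth-power-free
integer which is a cube, then the rational torsion subgroup of $Y^2=X^3+D$
has order $2$~\cite[Thm.~5.3]{knapp}. Taking $D=-27p^3$, we find that
$E'(\bQ)$ consists of the origin and one point with $Y=0$.

Suppose that $(u:v:w)$ is a rational point of $C$. Then $(u,v)\neq(0,0)$, and
$w\neq0$ because $G$ is irreducible. Its image under $\psi$ is therefore an
affine point of $E'(\bQ)$, and so $J(u,v)=0$. However, the coefficients of
$u^3$, $u^2v$, $uv^2$ and $v^3$ in $J$ have $2$-adic valuations
$$k,\quad 2k+1,\quad 2k,\quad 2k.$$
The Newton polygon of $J(T,1)$ is thus a single segment of slope $-k/3$, and
$J$ has no nontrivial zero over $\bQ_2$. This contradiction shows that
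$C(\bQ)=\emptyset$.

By Lemmas~\ref{lem:jacobian} and~\ref{lem:els}, the curve $C$ defines a class
in $\Sha(E_p/\bQ)$, and we have just seen that this class is nonzero. It is
killed by $3$, since a line cuts out a rational divisor of degree $3$ on $C$.
The last assertion follows from Theorem~\ref{thm:a}.
\end{proof}

\appendix
\section{Calculations}\label{app}

\subsection{The $2$-descent}

The following is a standard computation, which we include for completeness.
We use descent by $2$-isogeny in the form given
in~\cite[Ch.~III]{silverman-tate}. Consider an elliptic curve
$Y^2=X(X^2+AX+D)$ with $A,D\in\bZ$. Let $S(A,D)$ be the set of classes in
$\bQ^\times/\bQ^{\times2}$ of squarefree divisors $d$ of $D$ for which
$$w^2=du^4+Au^2v^2+(D/d)v^4$$
has a solution in integers with $u,v$ coprime. This set is a group containing
the class of $D$, and the rank $\rho$ of the curve satisfies
$$2^{\rho+2}=|S(A,D)|\cdot|S(-2A,A^2-4D)|.$$

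\begin{proposition}\label{prop:rank}
If $p\equiv5\pmod{12}$ is prime, then $E_p$ has rank $0$.
\end{proposition}

\begin{proof}
Translating $X$ puts $E_p$ in the form $Y^2=X(X^2-3pX+3p^2)$. Both groups that
we need lie in $\langle-1,3,p\rangle$. Note that neither $3$ nor $-3$ is a
square modulo $p$.

The group $S(-3p,3p^2)$ contains $3$. It contains no negative $d$, since then
all three coefficients of the quartic are negative. For $d=p$ the equation is
$$w^2=p(u^4-3u^2v^2+3v^4),$$
so $p$ divides the second factor. That factor is a quadratic form in
$u^2,v^2$ of discriminant $-3$, so $p$ divides both $u$ and $v$, which is not
allowed. Hence $S(-3p,3p^2)=\{1,3\}$.

The group $S(6p,-3p^2)$ contains $-3$, so it suffices to exclude $d=\pm p$ and
$d=-1$. For $d=\pm p$ the equation is
$$w^2=\pm p(u^4\pm6u^2v^2-3v^4).$$
Here the discriminant is $48$, and the same argument applies. For $d=-1$ the
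equation is
$$w^2=-u^4+6pu^2v^2+3p^2v^4.$$
Reducing modulo $3$ shows that $3$ divides $u$ and $w$. Reducing modulo $9$
then shows that $3$ divides $v$. Hence $S(6p,-3p^2)=\{1,-3\}$, and $\rho=0$.
\end{proof}

\subsection{The count for $k=11$}

Figure~\ref{fig:eleven} lists the terms of Proposition~\ref{prop:count} for
$j=5$. The last column sums to $11=(2^5+1)/3$. Its odd entries give the prime
Eisenstein discriminants $7949$, $7517$, $6869$, $197$ and $389$. The proofs
do not depend on this table.

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$x$ & $N=2^{13}-27x^2$ & $r(N)/8$\\
\hline
$1$ & $5\cdot23\cdot71$ & $0$\\
$3$ & $7949$ & $1$\\
$5$ & $7517$ & $1$\\
$7$ & $6869$ & $1$\\
$9$ & $5\cdot1201$ & $2$\\
$11$ & $5^2\cdot197$ & $3$\\
$13$ & $19\cdot191$ & $0$\\
$15$ & $29\cdot73$ & $2$\\
$17$ & $389$ & $1$\\
\hline
\end{tabular}
\caption{The integers $2^{13}-27x^2$ and their representation numbers.}
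\label{fig:eleven}
\end{figure}

\small
\begin{thebibliography}{99}

\bibitem{alperin}
R.~C. Alperin, \emph{Remarks on a problem of Eisenstein}, arXiv:math/0608741.

\bibitem{balog-ono}
A.~Balog and K.~Ono, \emph{Elements of class groups and Shafarevich--Tate
groups of elliptic curves}, Duke Math. J. \textbf{120} (2003), 35--63.

\bibitem{bklos}
M.~Bhargava, Z.~Klagsbrun, R.~J. Lemke Oliver, and A.~Shnidman, \emph{Elements
of given order in Tate--Shafarevich groups of abelian varieties in quadratic
twist families}, Algebra Number Theory \textbf{15} (2021), 627--655.

\bibitem{breuer-punch}
F.~Breuer and J.~Punch, \emph{Quadratic units and cubic fields},
arXiv:2507.06579.

\bibitem{eisenstein}
G.~Eisenstein, \emph{Aufgaben}, J. Reine Angew. Math. \textbf{27} (1844),
86--88.

\bibitem{frey}
G.~Frey, \emph{Der Rang der L\"osungen von $Y^2=X^3\pm p^3$ \"uber $\bQ$},
Manuscripta Math. \textbf{48} (1984), 71--101.

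\bibitem{gauss}
C.~F. Gauss, \emph{Disquisitiones Arithmeticae}, Leipzig, 1801.

\bibitem{honda}
T.~Honda, \emph{On real quadratic fields whose class numbers are multiples of
$3$}, J. Reine Angew. Math. \textbf{233} (1968), 101--102.

\bibitem{hua}
S.~Hua, \emph{Extreme central $L$-values of almost prime quadratic twists of
elliptic curves II}, arXiv:2611.17848.

\bibitem{knapp}
A.~W. Knapp, \emph{Elliptic curves}, Mathematical Notes, vol.~40, Princeton
University Press, 1992.

\bibitem{neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren der mathematischen
Wissenschaften, vol.~322, Springer, 1999.

\bibitem{ono-skinner}
K.~Ono and C.~Skinner, \emph{Non-vanishing of quadratic twists of modular
$L$-functions}, Invent. Math. \textbf{134} (1998), 651--660.

\bibitem{shiga}
A.~Shiga, \emph{Nontrivial torsion in the Tate--Shafarevich group of elliptic
curves via visibility and twists}, arXiv:2602.19861.

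\bibitem{silverman-tate}
J.~H. Silverman and J.~Tate, \emph{Rational points on elliptic curves},
Undergraduate Texts in Mathematics, Springer, 1992.

\bibitem{stevenhagen}
P.~Stevenhagen, \emph{On a problem of Eisenstein}, Acta Arith. \textbf{74}
(1996), 259--268.

\bibitem{taniguchi-thorne}
T.~Taniguchi and F.~Thorne, \emph{Levels of distribution for sieve problems in
prehomogeneous vector spaces}, Math. Ann. \textbf{376} (2020), 1537--1559.

\bibitem{tate}
J.~Tate, \emph{Global class field theory}, in Algebraic Number Theory
(J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

\end{thebibliography}

\end{document}
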